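# Stable exactness in the time integration of tensor trains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projector-splitting integrator for tensor trains is exact on curves of exactly the prescribed rank if the step size is small enough. This property is strengthened to a quasi-optimality estimate that holds for all step sizes and for rank-deficient data. Its constant is optimal and does not depend on the number $d$ of modes. For differential equations that are tangential up to $\varepsilon$, a sweep with the exact increment is shown to have error $O(h\varepsilon)$, uniformly in the singular values. Below an explicit step size threshold, the error constant does not grow with $d$. Robust fixed-rank integrators of every order follow.

## 1. Introduction

Tensor trains (TT), or matrix product states, store a tensor with $d$ modes at a cost linear in $d$ [11]. Suppose that a time-dependent tensor $A(t)$ is given explicitly or solves
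$$\dot A=F(t,A).\tag{1.1}$$
To follow it in this format, Lubich, Oseledets and Vandereycken [10] split the projector onto the tangent space of the manifold $\mathcal M$ of tensors of fixed TT rank. Their main theoretical result [10, Thm. 5.1] says that the resulting integrator is exact if $A(t)\in\mathcal M$ and the step size $h$ is small enough. The admissible step size depends on the curve. Rank-deficient tensors are excluded, as are tensors that are merely close to $\mathcal M$.

Kieri, Lubich and Walach [7] used this property to prove an error bound $c_0\delta+c_1\varepsilon+c_2h$. Here $\delta$ is the initial error and $\varepsilon$ bounds the normal component of $F$. The bound is *robust*, meaning that its constants do not depend on singular values, but they may depend on $d$. It was extended to tree tensor networks in [1]. Zhang [13] showed that the Strang version is not robustly of order two. Robust higher order has been obtained with methods that enlarge and then truncate the rank; see [8], and [9] for order two on tree tensor networks.

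The closest work is that of Zhang and Hu [14], who treat matrices. They prove a perturbed exactness estimate and bound the local error by the error of the prescribed increment. From this they derive fixed-rank methods of orders up to four. For $m\times n$ matrices of rank $r$, they assume that the normal component is small in the spectral norm at all matrices of rank *at most* $r$. Their bound requires $hL\le(2r)^{-1/2}$, where $L$ is the Lipschitz constant, and contains the factor $\sqrt{\min(m,n)}$. We adopt their strategy of measuring the error against the exact increment.

We prove the following for tensor trains.

* One sweep is quasi-optimal, with the sharp constant $1/\cos\theta$, where $\theta$ is a largest principal angle. In particular, we obtain a necessary and sufficient condition for exactness (Theorem 5.1).
* If the normal component of $F$ is at most $\varepsilon$ on $\mathcal M$, the local error is at most $Ch\varepsilon$ plus three times the error of the increment (Theorem 6.1). For $hL\le1/12$ we obtain $C=10\gamma\sqrt{d-1}$, where $\gamma\le2$ for the usual choices of ranks. Below an explicit threshold that depends on $d$ and the ranks, we obtain $C=2\gamma$. No constant below $1$ is possible.

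After fixing notation in §2, we show in §3 that near-tangency to $\mathcal M$ passes to all manifolds of lower rank, with a loss that is independent of $d$. In §4 we write a sweep in closed form. The two main theorems are proved in §5 and §6. In §7 they are applied to integrators of arbitrary order and to the original splitting method.

## 2. Tensor trains: prerequisites

### 2.1. Notation and unfoldings

Let $\mathcal V=\mathbb R^{n_1\times\cdots\times n_d}$ with $d\ge2$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the spectral norm, and $\preceq$ for the semidefinite order. A *contraction* is a square matrix of spectral norm at most $1$.

The $i$th unfolding $\mathbf X^{\langle i\rangle}$ of $X\in\mathcal V$ has the first $i$ indices as row index. If $X$ has TT cores $C_1,\dots,C_d$, then, as in [10, §2],
$$\mathbf X^{\langle i\rangle}=\mathbf X_{\le i}\mathbf X_{\ge i+1}^\top,\qquad \mathbf X_{\le i}=(\mathbf I_{n_i}\otimes\mathbf X_{\le i-1})\mathbf C_i^<,$$
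where $\mathbf C_i^<$ is the left unfolding of $C_i$. There is a mirrored recursion for $\mathbf X_{\ge i}$.

Fix ranks $r_1,\dots,r_{d-1}\ge1$, put $r_0=r_d=1$ and $r=\max r_i$, and let $\mathcal M$ be the set of tensors with $\operatorname{rank}\mathbf X^{\langle i\rangle}=r_i$ for all $i$. We assume that $\mathcal M$ is nonempty. It is then a smooth manifold [5], and $r_i\le\min(n_ir_{i-1},n_{i+1}r_{i+1})$. Its closure $\overline{\mathcal M}$ consists of the tensors with $\operatorname{rank}\mathbf X^{\langle i\rangle}\le r_i$ for all $i$.

### 2.2. Frames and the normal projector

A *left frame* consists of subspaces $U_i\subset\mathbb R^{n_i}\otimes U_{i-1}$ of dimension $r_i$ for $1\le i\le d-1$, with $U_0=\mathbb R$. A *right frame* consists of subspaces $V_i\subset V_{i+1}\otimes\mathbb R^{n_{i+1}}$ of dimension $r_i$, with $V_d=\mathbb R$.

Let $P_i$ be the operator on $\mathcal V$ that projects the columns of the $i$th unfolding orthogonally onto $U_i$. Let $R_i$ project its rows onto $V_i$, that is, multiply it from the right by the orthogonal projector $\mathbf Q_i$ onto $V_i$. Then
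$$I=P_0\succeq\dots\succeq P_{d-1},\qquad R_1\preceq\dots\preceq R_d=I,$$
and $P_i$ commutes with $R_j$ for $i\le j$. The differences $D_i=P_{i-1}-P_i$ are mutually orthogonal projectors, with $\sum_{j\le i}D_j=I-P_i$. On the $i$th unfolding, $D_i$ acts as left multiplication by a projector $\mathbf D_i$.

The column and row spaces of the unfoldings of any tensor $X$ are nested in the same way. They define operators $P_i^X,R_i^X,D_i^X$. By [10, Thm. 3.1], the normal projector at $X$ of the manifold of tensors *having the same TT rank as $X$* is
$$N_X=\sum_{i=1}^{d-1}D_i^X(I-R_i^X)=\sum_{j=1}^{d-1}(I-P_j^X)(R_{j+1}^X-R_j^X).\tag{2.1}$$
This includes $N_0=I$. From the first sum we read off
$$(I-P_i^X)(I-R_i^X)\preceq N_X.\tag{2.2}$$

### 2.3. The differential equation

We use the standard assumption of robust error analysis.

**(A)** $F$ is continuous, and Lipschitz continuous in its second argument with constant $L>0$. Moreover, $\|N_YF(t,Y)\|\le\varepsilon$ for all $t$ and all $Y\in\mathcal M$.

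Suppose this holds only within distance $\varrho$ of a solution, and that $\|F\|\le\beta$ there. Multiplication by a cutoff function then gives a field that equals $F$ within distance $\varrho/2$ and satisfies (A) with $L+2\beta/\varrho$ in place of $L$.

*Saturated bonds.* The index $i$ is called a *saturated bond* if $r_i=n_ir_{i-1}$ or $r_i=n_{i+1}r_{i+1}$. The $i$th rank bound then follows from a neighbouring one. Merging modes $i$ and $i+1$ and deleting $r_i$ therefore leaves $\overline{\mathcal M}$ unchanged. Since $\mathcal M$ is open and dense in the new manifold, (A) remains valid.

We merge until no saturated bond is left. In the resulting format, let $\gamma\ge1$ be the smallest number with
$$r_i\le(1-1/\gamma)\min(n_ir_{i-1},\,n_{i+1}r_{i+1})\quad\text{for all bonds } i.\tag{2.3}$$
Always $\gamma\le r+1$. We have $\gamma\le2$ if all $n_i\ge2r$. We also have $\gamma\le 2$ if $n_i=n$ and $r_i=\min(r,n^i,n^{d-i})$ with $r$ a power of $n$.

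## 3. The normal component at rank-deficient tensors

In this section we assume (A) and that no bond is saturated. We put $\varepsilon'=\gamma\varepsilon$ and suppress $t$ when it is fixed.

**Theorem 3.1.** *For every $X\in\overline{\mathcal M}$ we have $\|N_XF(X)\|\le\varepsilon'$.*

*Proof.* We approach $X$ from $\mathcal M$ along a curve with independent random cores and average the limiting normal projectors. In this proof, $U_i,P_i,R_i,D_i$ are those of $X$.

*Construction.* Let $s_i$ be the ranks of $X$, with $s_0=s_d=1$. Put $k_i=r_i-s_i$, and let $C_i$ be the cores of a minimal representation of $X$. Empty matrices are allowed throughout. For $\delta>0$ and $\lambda\ge1$, let $Y$ have the core slices
$$\begin{pmatrix}\mathbf C_i(\ell)&\delta\,\mathbf B_i(\ell)\\ \delta\,\mathbf B_i'(\ell)&\lambda\,\mathbf H_i(\ell)\end{pmatrix}\in\mathbb R^{(s_{i-1}+k_{i-1})\times(s_i+k_i)}.$$
The entries of $H_i$ are standard Gaussian. Let $\mathbf O_i$ be an orthonormal basis of $(\mathbb R^{n_i}\otimes U_{i-1})\ominus U_i$, which has dimension $m_i=n_is_{i-1}-s_i$. Define $B_i$ by $(\mathbf I\otimes\mathbf X_{\le i-1})\mathbf B_i^<=\mathbf O_i\mathbf g_i$, with a standard Gaussian $m_i\times k_i$ matrix $\mathbf g_i$. Define $B_i'$ in the mirrored way. All these Gaussian variables are independent.

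As $\delta\to0$ we have $Y\to X$. For $i<d$,
$$\mathbf Y_{\le i}=\big[\mathbf X_{\le i}+O(\delta^2),\ \delta\mathbf W_i+O(\delta^3)\big],\qquad \mathbf W_i=\mathbf O_i\mathbf g_i+\lambda(\mathbf I\otimes\mathbf W_{i-1})\mathbf H_i^<.$$
By induction, the columns of $\mathbf W_i$ are orthogonal to $U_i$, and
$$\mathbf W_i^\top\mathbf W_i=\mathbf g_i^\top\mathbf g_i+\lambda^2\,\mathbf H_i^{<\top}(\mathbf I\otimes\mathbf W_{i-1}^\top\mathbf W_{i-1})\mathbf H_i^<.\tag{3.1}$$
Stacking $\mathbf g_i$ on $\mathbf H_i^<$ gives a Gaussian matrix with $k_i$ columns and $n_ir_{i-1}-s_i\ge k_i$ rows. Hence, almost surely, $\mathbf W_i^\top\mathbf W_i\succeq\sigma^2\mathbf I$ for all $i$, with a random $\sigma>0$ that does not depend on $\lambda$. The same holds from the right.

Thus $Y\in\mathcal M$ for small $\delta$, and its frames converge to frames $\widehat P_i,\widehat R_i$. Here $\widehat P_i=P_i+\Pi_i$, where $\Pi_i$ projects the columns of the $i$th unfolding onto the range of $\mathbf W_i$. By (A) and continuity, the orthogonal projector $\widehat N=\sum_i(\widehat P_{i-1}-\widehat P_i)(I-\widehat R_i)$ satisfies
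$$\|\widehat NF(X)\|\le\varepsilon\quad\text{almost surely.}\tag{3.2}$$

*Averaging one frame.* Multiply $\mathbf g_j$ from the left by an orthogonal matrix. This does not change the distribution. For $i\ge j$ it multiplies $\mathbf W_i$ by the corresponding orthogonal map on the range of $D_j$, extended by the identity. Since $\Pi_i\preceq\sum_{j\le i}D_j$, it follows that
$$\mathbb E\Pi_i=\sum_{j\le i}D_j(\mathbb E\Pi_i)D_j,\qquad D_j(\mathbb E\Pi_j)D_j=f_jD_j,$$
where $m_jf_j=\mathbb E\operatorname{tr}\big(\mathbf g_j^\top\mathbf g_j(\mathbf W_j^\top\mathbf W_j)^{-1}\big)$. Indices with $m_j=0$ can be ignored. The nesting $\widehat P_i\preceq\widehat P_j$ gives $D_j\Pi_iD_j\preceq D_j\Pi_jD_j$. Hence
$$\mathbb E\Pi_i\preceq(\max_jf_j)(I-P_i).$$

By (3.1), the trace above is at most
$$\operatorname{tr}\big(\mathbf g_j^\top\mathbf g_j(\mathbf g_j^\top\mathbf g_j+\lambda^2\sigma^2\mathbf H_j^{<\top}\mathbf H_j^<)^{-1}\big)\le k_j.$$
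Simultaneous diagonalization shows that, as $\lambda\to\infty$, this expression tends to $\dim\ker\mathbf H_j^<=\max(0,k_j-n_jk_{j-1})$. By (2.3) and $m_j\le n_jr_{j-1}$,
$$k_j-n_jk_{j-1}=m_j-(n_jr_{j-1}-r_j)\le(1-1/\gamma)m_j.$$
Dominated convergence gives $\limsup_{\lambda\to\infty} f_j\le1-1/\gamma$. So for any $0<c<1/\gamma$ and large $\lambda$ we have, using the mirrored argument as well,
$$\mathbb E(I-\widehat P_i)\succeq c(I-P_i),\qquad \mathbb E(I-\widehat R_i)\succeq c(I-R_i).$$

*Combining the frames.* The operator $\widehat P_{i-1}-\widehat P_i$ depends only on the first $i$ cores and acts only on the first $i$ modes. The operator $\widehat R_i$ depends on, and acts on, the remaining ones. Independence and summation by parts, as in (2.1), yield
$$\mathbb E\widehat N\succeq c\sum_i\mathbb E(\widehat P_{i-1}-\widehat P_i)(I-R_i)=c\sum_j\mathbb E(I-\widehat P_j)(R_{j+1}-R_j)\succeq c^2N_X.$$
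With (3.2) we get $c^2\|N_XF(X)\|^2\le\varepsilon^2$. Now let $c\to1/\gamma$. ∎

**Corollary 3.2.** *If $A$ solves (1.1) with $A(t_0)\in\overline{\mathcal M}$ and $hL\le1/12$, then $\operatorname{dist}(A(t),\overline{\mathcal M})\le\frac{12}{11}h\varepsilon'$ on $[t_0,t_0+h]$.*

*Proof.* Let $\phi(t)$ be the distance and $X$ a nearest point. Move $X$ on the manifold of its own rank with velocity $(I-N_X)F(t,X)$. This shows that the upper right Dini derivative of $\phi$ is at most $\varepsilon'+L\phi$. Now use Gronwall's inequality and $(e^x-1)/x\le1/(1-x)$ for $0<x<1$. ∎

**Corollary 3.3.** *For $X\in\overline{\mathcal M}$, any bond $i$, and any contractions $\mathbf a,\mathbf b$,*
$$\|\mathbf aF(X)^{\langle i\rangle}\mathbf b\|\le2\varepsilon'+2L\big(\|\mathbf a\mathbf X^{\langle i\rangle}\|+\|\mathbf X^{\langle i\rangle}\mathbf b\|\big).$$

*Proof.* Write $\mathbf X=\mathbf X^{\langle i\rangle}$ and $\mathbf F=F(X)^{\langle i\rangle}$. Let $\mathbf p,\mathbf q$ be orthogonal projectors onto subspaces of the column and row space of $\mathbf X$. Then $\mathbf p\mathbf X\mathbf q=\mathbf X_{\le i}\mathbf S\mathbf X_{\ge i+1}^\top$ for some square $\mathbf S$, so it is the unfolding of a tensor $X'\in\overline{\mathcal M}$. Theorem 3.1 at $X'$, together with (2.2) and the Lipschitz bound, gives
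$$\|(\mathbf I-\mathbf p)\mathbf F(\mathbf I-\mathbf q)\|\le\varepsilon'+L\|(\mathbf I-\mathbf p)\mathbf X\|+L\|\mathbf X(\mathbf I-\mathbf q)\|.\tag{3.3}$$

Let $\boldsymbol\Pi$ project onto the column space of $\mathbf X$, and put $\boldsymbol\alpha=\boldsymbol\Pi\mathbf a^\top\mathbf a\boldsymbol\Pi$. Draw $u$ uniformly from $(0,1)$. Let $\mathbf p$ be the spectral projector of $\boldsymbol\alpha$, within the range of $\boldsymbol\Pi$, for the eigenvalues at most $u$. Then
$$\mathbb E(\mathbf I-\mathbf p)=\mathbf I-\boldsymbol\Pi+\boldsymbol\alpha\succeq\tfrac12\mathbf a^\top\mathbf a,\qquad \mathbb E\|(\mathbf I-\mathbf p)\mathbf X\|^2=\|\mathbf a\mathbf X\|^2.$$
Construct $\mathbf q$ from $\mathbf b\mathbf b^\top$ in the same way, independently of $\mathbf p$. Then $\|\mathbf a\mathbf F\mathbf b\|^2\le4\,\mathbb E\|(\mathbf I-\mathbf p)\mathbf F(\mathbf I-\mathbf q)\|^2$. The claim follows from (3.3) and Minkowski's inequality. ∎

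## 4. The projector-splitting integrator in closed form

A sweep starts from $Y_0\in\overline{\mathcal M}$, a right frame with $R_1Y_0=Y_0$, and an increment $\Delta\in\mathcal V$. With $Y_0^-=Y_0$, the substeps of [10, §4] are
$$Y_i^+=Y_{i-1}^-+P_{i-1}R_i\Delta,\qquad Y_i^-=Y_i^+-P_iR_i\Delta.\tag{4.1}$$
The result is $Y_1=Y_d^+$. Between the two substeps, a QR decomposition of the current core selects an $r_i$-dimensional space $U_i\subset\mathbb R^{n_i}\otimes U_{i-1}$ with $P_iY_i^+=Y_i^+$. This space is not unique if the core is rank deficient, and we allow every choice.

**Lemma 4.1.** *With $Z=Y_0+\Delta$, we have $Y_1=P_{d-1}Z$. The condition that determines $U_i$ is $D_iR_iZ=0$.*

*Proof.* Suppose $Y_{i-1}^-=P_{i-1}Y_0$. Since $R_iY_0=Y_0$, we obtain $Y_i^+=P_{i-1}R_iZ$. So $P_iY_i^+=Y_i^+$ means $D_iR_iZ=0$. Consequently $Y_i^-=P_iR_i(Z-\Delta)=P_iY_0$, which completes the induction. ∎

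For $d=2$ this form appears in [14]. It identifies the sweep with a half-sweep of alternating least squares, or with a sketched TT-SVD; compare [6].

The second-order scheme of [10] consists of a sweep over half a step followed by a mirrored sweep. The estimates below apply to each of these two sweeps.

## 5. Quasi-optimality and exactness

For $X\in\overline{\mathcal M}$, let $\cos\theta_i(X)$ be the minimum of $\|\mathbf Q_iv\|$ over the unit vectors $v$ in the row space of $\mathbf X^{\langle i\rangle}$. Here $\mathbf Q_i$ belongs to the right frame at the start of the sweep. Let $\theta(X)\in[0,\pi/2]$ be the largest of the angles $\theta_i(X)$ over the bonds with $r_i<n_ir_{i-1}$. We set $\theta(X)=0$ if $X=0$ or if there is no such bond.

**Theorem 5.1.** *Let $\Delta$ be arbitrary and $Z=Y_0+\Delta$.*

*(a) For every $X\in\overline{\mathcal M}$ with $\theta(X)<\pi/2$,*
$$\max\big(\|Y_1-Z\|,\ \|Y_1-X\|\big)\le\frac{\|Z-X\|}{\cos\theta(X)}.$$
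*For every $d\ge2$ and every angle, there are data for which equality holds with $Z\neq X$.*

*(b) If $Z\in\overline{\mathcal M}$, then $Y_1=Z$ holds for all choices of the QR factors if and only if $\theta(Z)<\pi/2$.*

For a continuous curve on $\mathcal M$ with $Y_0=A(t_0)$, we have $\theta(A(t_1))\to0$ as $t_1\to t_0$. Hence (b) contains [10, Thm. 5.1]. For tensors of full TT rank, the sufficiency of such a condition is already noted in [10, §5]. For $d=2$, the bound on $\|Y_1-X\|$ is due to Zhang and Hu [14].

The constant in (a) tends to $1$ with the angle, whatever the value of $d$. By comparison, the standard quasi-optimality constant of the TT-SVD is $\sqrt{d-1}$ [11].

*Proof.* (a) Put $E=Z-X$. If $r_i=n_ir_{i-1}$, then $D_i=0$. Otherwise, let $\mathbf W$ be an orthonormal basis of the row space of $\mathbf X^{\langle i\rangle}$, and put
$$\mathbf T=\mathbf Q_i\mathbf W(\mathbf W^\top\mathbf Q_i\mathbf W)^{-1}\mathbf W^\top,$$
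with $\mathbf T=0$ if $X=0$. Then $\mathbf T^2=\mathbf T=\mathbf Q_i\mathbf T$ and $\mathbf X^{\langle i\rangle}\mathbf T=\mathbf X^{\langle i\rangle}$, and $\|\mathbf T\|_2\le1/\cos\theta(X)$. A projector other than $0$ and $\mathbf I$ has the same norm as its complement [12]. So also $\|\mathbf I-\mathbf T\|_2\le1/\cos\theta(X)$.

Lemma 4.1 gives $\mathbf D_i\mathbf Z^{\langle i\rangle}\mathbf T=0$. Therefore
$$\mathbf D_i\mathbf Z^{\langle i\rangle}=\mathbf D_i\mathbf E^{\langle i\rangle}(\mathbf I-\mathbf T),\qquad \mathbf D_i\mathbf X^{\langle i\rangle}=-\mathbf D_i\mathbf E^{\langle i\rangle}\mathbf T.\tag{5.1}$$
Thus $\|D_iZ\|$ and $\|D_iX\|$ are both at most $\|D_iE\|/\cos\theta(X)$. Insert these bounds into
$$\|Y_1-Z\|^2=\sum_i\|D_iZ\|^2,\qquad \|Y_1-X\|^2=\|P_{d-1}E\|^2+\sum_i\|D_iX\|^2.$$
The estimate follows from $\|P_{d-1}E\|^2+\sum_i\|D_iE\|^2=\|E\|^2$.

For equality, take $n_i=2$, $r_i=1$, $c=\cos\theta$ and $s=\sin\theta$. Take the tensor products of $e_1^{\otimes(d-2)}$ with the following matrices in the first two modes:
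$$Y_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Z=\begin{pmatrix}c&s\\0&1\end{pmatrix},\qquad X=\begin{pmatrix}c&s\\ sc&s^2\end{pmatrix}.$$
The sweep deletes the second row of $Z$. Hence $\|Y_1-Z\|=1$, whereas $\|Z-X\|=c$ and $\theta(X)=\theta$.

(b) Sufficiency is (a) with $X=Z$. Conversely, let $i$ be the first bond with $r_i<n_ir_{i-1}$ and $\theta_i(Z)=\pi/2$. The argument for (5.1), with $X=Z$ at the earlier bonds, shows that $P_{i-1}Z=Z$.

The range of $\mathbf Z^{\langle i\rangle}\mathbf Q_i$ is a proper subspace of that of $\mathbf Z^{\langle i\rangle}$. Pick $x\ne0$ in the latter and orthogonal to the former. Since $r_i<n_ir_{i-1}$, we can choose $U_i$ orthogonal to $x$ and containing the range of $\mathbf Z^{\langle i\rangle}\mathbf Q_i$. Then $D_iZ\ne0$, and so $Y_1\ne Z$. ∎

## 6. Robust local error

Small singular vectors can turn through a large angle within one step. The example above shows that closeness of $Z$ to $\overline{\mathcal M}$ alone then gives no control of the error. Under (A), however, no condition on the angles is needed. In this section, $t_1=t_0+h$ and $A(t)$ solves (1.1) with $A(t_0)=Y_0\in\overline{\mathcal M}$.

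**Theorem 6.1.** *Assume (A). For every increment $\Delta$ and all choices of the QR factors,*
$$\|Y_1-A(t_1)\|\le Ch\varepsilon+3\,\|Y_0+\Delta-A(t_1)\|\tag{6.1}$$
*in each of the following cases:*

*(a) $hL\le1/12$, with $C=10\gamma\sqrt{d-1}$;*

*(b) $hL\le(400\,dr)^{-2r-1}$, with $C=2\gamma$;*

*(c) $hL\le1/12$, with $C=4$, if $\|F-F_0\|\le\varepsilon$ for some field $F_0$ that satisfies (A) with the same $L$ and zero normal component.*

Case (c) covers, for example, sums of single-mode linear operators with a coupling term bounded by $\varepsilon$.

No constant $C<1$ is possible. Indeed, if $F$ is constant, of norm $\varepsilon$, and normal to $\mathcal M$ at $Y_0\in\mathcal M$, then $A(t_1)$ has distance $h\varepsilon$ from $\overline{\mathcal M}$ for small $h$. Some bound on $hL$ is also necessary. For $2\times2$ matrices of rank one, let the flow rotate the row space with angular speed $L$. Then $\varepsilon=0$, but by Theorem 5.1(b) exactness can fail at $hL=\pi/2$.

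The theorem is a consequence of the following estimate, in which the left frame is arbitrary.

**Lemma 6.2.** *In each of the cases (a)–(c), let $Z=A(t_1)$. For every right frame with $R_1Y_0=Y_0$ and every left frame,*
$$\|(I-P_{d-1})Z\|\le Ch\varepsilon+2\rho,\qquad\text{where }\rho^2=\sum_{i=1}^{d-1}\|D_iR_iZ\|^2.\tag{6.2}$$

Its proof needs two auxiliary results. The first shows that a differential inequality allows the row space of a matrix curve to be tracked at bounded speed.

**Lemma 6.3.** *Let $\mathbf B(t)$ be a continuous, piecewise $C^1$ matrix function on $[t_0,t_1]$. Suppose that $\mathbf B(t_0)\mathbf Q=\mathbf B(t_0)$ for an orthogonal projector $\mathbf Q$, and that*
$$\|\mathbf a\dot{\mathbf B}\mathbf b\|\le\omega+\Lambda\big(\|\mathbf a\mathbf B\|+\|\mathbf B\mathbf b\|\big)\tag{6.3}$$
*for all contractions $\mathbf a,\mathbf b$. If $\vartheta=3\Lambda h\le1/2$, there is a matrix $\mathbf z$ with*
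$$\|\mathbf z-(\mathbf I-\mathbf Q)\|_2\le\vartheta,\qquad\|\mathbf B(t_1)\mathbf z\|\le2h\omega.$$

*Proof.* The function
$$\psi(t)=\min\big\{\|\mathbf B(t)\mathbf z\|:\ \|\mathbf z-(\mathbf I-\mathbf Q)\|_2\le3\Lambda(t-t_0)\big\}$$
is continuous and vanishes at $t_0$. Fix $t<t_1$ and a minimizer $\mathbf z$. Put $\mathbf G=\dot{\mathbf B}\mathbf z$, using the right derivative. Since $\|\mathbf z\|_2\le3/2$, (6.3) gives, with $\omega'=\frac32\omega+\Lambda\psi$,
$$\|\mathbf a\mathbf G\|^2\le\big(\omega'+\tfrac32\Lambda\|\mathbf a\mathbf B\|\big)^2\le\tfrac43\omega'^2+9\Lambda^2\|\mathbf a\mathbf B\|^2.$$
Let $\boldsymbol\Gamma$ be the positive part of $\mathbf G\mathbf G^\top-9\Lambda^2\mathbf B\mathbf B^\top$. Taking for $\mathbf a$ the projector onto the range of $\boldsymbol\Gamma$, we obtain $\operatorname{tr}\boldsymbol\Gamma\le\frac43\omega'^2$.

With $\mathbf C=[3\Lambda\mathbf B,\ \boldsymbol\Gamma^{1/2}]$ we have $\mathbf G\mathbf G^\top\preceq\mathbf C\mathbf C^\top$. By Douglas's lemma [2], this implies $\mathbf G=\mathbf C\mathbf W$ with $\|\mathbf W\|_2\le1$. So there is a matrix $\boldsymbol\Omega$ with
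$$\|\boldsymbol\Omega\|_2\le3\Lambda,\qquad\|\mathbf G-\mathbf B\boldsymbol\Omega\|\le\tfrac2{\sqrt3}\omega'.$$
The matrix $\mathbf z-s\boldsymbol\Omega$ is admissible at time $t+s$. Hence the upper right Dini derivative of $\psi$ is at most $\sqrt3\,\omega+\frac2{\sqrt3}\Lambda\psi$. Since $\Lambda h\le1/6$, Gronwall's inequality gives $\psi(t_1)\le2h\omega$. ∎

Applying Corollary 3.3 bond by bond costs a factor $\sqrt{d-1}$. The second auxiliary result avoids this loss. It uses truncations at several scales, each of which serves many bonds at once.

**Lemma 6.4.** *Assume (A) with $\varepsilon>0$, and that no bond is saturated. Put $K=400\,dr$ and $\Lambda=7\sqrt r\,LK^{2r}$. For every $t$ and $X\in\overline{\mathcal M}$, there are tensors $G_1,\dots,G_{d-1}$ of norm at most $\varepsilon'$ with the following properties. For every left frame,*
$$\sum_i\|D_iG_i\|^2\le2\varepsilon'^2.\tag{6.4}$$
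*For every bond $i$ and all contractions $\mathbf a,\mathbf b$,*
$$\|\mathbf a(F(X)-G_i)^{\langle i\rangle}\mathbf b\|\le\frac{15\,\varepsilon'}{400\sqrt d}+\Lambda\big(\|\mathbf a\mathbf X^{\langle i\rangle}\|+\|\mathbf X^{\langle i\rangle}\mathbf b\|\big).\tag{6.5}$$

*Proof.* Let $\tau_j=\varepsilon'K^{-j-1}/L$. Call $j\in\{1,\dots,2r\}$ *good for the bond $i$* if $\mathbf X^{\langle i\rangle}$ has no singular value in $(\tau_j,\tau_{j-1}]$. Every bond has at least $r$ good indices.

Fix $j$. Let $\pi_i$ project the columns of the $i$th unfolding onto the left singular vectors of $\mathbf X^{\langle i\rangle}$ whose singular values exceed $\tau_j$. Put $X_j=\pi_1\pi_2\cdots\pi_{d-1}X$; this is the truncation of [4]. The $i$th rank of $X_j$ is at most the number of these singular values, so $X_j\in\overline{\mathcal M}$. Moreover,
$$\|X-X_j\|^2\le\sum_i\|(I-\pi_i)X\|^2\le dr\,\tau_j^2.$$
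Put $G^{(j)}=N_{X_j}F(X_j)$. Theorem 3.1 gives $\|G^{(j)}\|\le\varepsilon'$.

Now let $j$ be good for $i$. Write the reduced SVD as $\mathbf X_j^{\langle i\rangle}=\sum_{\alpha=1}^s\sigma_\alpha u_\alpha v_\alpha^\top$ with decreasing $\sigma_\alpha>0$. By the rank bound and Weyl's inequality,
$$\sigma_\alpha\ge\tau_{j-1}-\sqrt{dr}\,\tau_j\ge\tau_{j-1}/2.$$
Let $\mathbf p_\alpha,\mathbf q_\alpha$ project onto the first $\alpha$ left and right singular vectors. Put $\mathbf T=(F(X_j)-G^{(j)})^{\langle i\rangle}$. By (2.2) we have $(\mathbf I-\mathbf p_s)\mathbf T(\mathbf I-\mathbf q_s)=0$, and telescoping gives
$$\mathbf T=\sum_{\alpha=1}^s\Big(u_\alpha u_\alpha^\top\mathbf T(\mathbf I-\mathbf q_{\alpha-1})+(\mathbf I-\mathbf p_\alpha)\mathbf Tv_\alpha v_\alpha^\top\Big).$$
By Corollary 3.3 at $X_j$, each of the two matrices in a summand has norm at most
$$3\varepsilon'+2L(1+\sqrt r)\sigma_\alpha\le7LK^j\sigma_\alpha.$$
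With $\Lambda_j=7\sqrt r\,LK^j\le\Lambda$, the Cauchy–Schwarz inequality yields
$$\|\mathbf a\mathbf T\mathbf b\|\le\Lambda_j\big(\|\mathbf a\mathbf X_j^{\langle i\rangle}\|+\|\mathbf X_j^{\langle i\rangle}\mathbf b\|\big).$$
Replacing $X_j$ by $X$, both here and in $F(X_j)$, costs at most
$$(L+2\Lambda_j)\sqrt{dr}\,\tau_j\le15\,r\sqrt d\,\varepsilon'/K.$$
Thus (6.5) holds with $G^{(j)}$ in place of $G_i$.

Define $G_i$ as the mean of $G^{(j)}$ over the indices $j$ that are good for $i$. Convexity gives (6.5) and $\|G_i\|\le\varepsilon'$. It also gives
$$\sum_i\|D_iG_i\|^2\le\frac1r\sum_{j=1}^{2r}\sum_i\|D_iG^{(j)}\|^2\le2\varepsilon'^2.\qquad∎$$

*Proof of Lemma 6.2.* We first remove the saturated bonds. If $i$ is saturated, then $D_i=0$ or $R_i=R_{i+1}$. Merge the two modes and delete $P_i,R_i$ from the frames. This changes neither side of (6.2), unless $i=d-1$ and $R_{d-1}=I$. In that case the square of the left side and $\rho^2$ both decrease by $\|D_{d-1}Z\|^2$, and the new inequality implies the old one. Neither $d$ nor $r$ increases, and there is nothing to prove if only one mode is left. So we may assume that no bond is saturated.

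Suppose that we have $\vartheta\le1/2$, $\psi\ge0$, tensors $E_i$ and matrices $\mathbf z_i$ with
$$\|\mathbf z_i-(\mathbf I-\mathbf Q_i)\|_2\le\vartheta,\qquad\|(Z-E_i)^{\langle i\rangle}\mathbf z_i\|\le\psi.$$
The smallest singular value of $\mathbf Q_i+\mathbf z_i$ is at least $1-\vartheta$. Multiplying $\mathbf D_i\mathbf Z^{\langle i\rangle}$ by this matrix gives
$$(1-\vartheta)\|D_iZ\|\le\|D_iR_iZ\|+(1+\vartheta)\|D_iE_i\|+\psi.$$
Taking the Euclidean norm over $i$, we obtain
$$(1-\vartheta)\|(I-P_{d-1})Z\|\le\rho+(1+\vartheta)\Big(\sum_i\|D_iE_i\|^2\Big)^{1/2}+\sqrt{d-1}\,\psi.\tag{6.6}$$
In each case we obtain the $\mathbf z_i$ from Lemma 6.3 with $\mathbf Q=\mathbf Q_i$.

(a) Apply Corollary 3.3 at a point of $\overline{\mathcal M}$ nearest to $A(t)$, and use Corollary 3.2. This shows that $\mathbf B=\mathbf A^{\langle i\rangle}$ satisfies (6.3) with $\Lambda=2L$ and
$$\omega=\tfrac52\varepsilon'\ge2\varepsilon'+5L\cdot\tfrac{12}{11}h\varepsilon'.$$
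So (6.6) holds with $E_i=0$, $\vartheta=1/2$ and $\psi=5h\varepsilon'$. This gives (6.2).

(b) For $\varepsilon=0$ the claim follows from (a), so let $\varepsilon>0$. Apply Lemma 6.4 at a point nearest to $A(t)$, which lies at distance at most $2h\varepsilon'$. Replacing this point by $A(t)$ in (6.5) adds at most $(L+2\Lambda)\,2h\varepsilon'\le6\Lambda h\varepsilon'$ to the right side.

Both $A$ and $\dot A$ are uniformly continuous. On a sufficiently fine partition of $[t_0,t_1]$, we can therefore keep the $G_i$ constant on each subinterval at a further cost of $\Lambda h\varepsilon'$. Put $E_i(t)=\int_{t_0}^tG_i(s)\,ds$, so that $\|E_i(t)\|\le h\varepsilon'$. Then $\mathbf B=(A-E_i)^{\langle i\rangle}$ satisfies (6.3) with
$$\omega=\frac{15\,\varepsilon'}{400\sqrt d}+9\Lambda h\varepsilon'.$$
The step size restriction gives $\Lambda h\le7/(400d)$. Hence $\vartheta\le0.03$ and $\sqrt d\,\psi=2h\sqrt d\,\omega\le0.39\,h\varepsilon'$. By (6.4) and Minkowski's inequality,
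$$\Big(\sum_i\|D_iE_i(t_1)\|^2\Big)^{1/2}\le\sqrt2\,h\varepsilon'.$$
Since $(1.03\sqrt2+0.39)/0.97<2$, the estimate (6.6) gives (6.2).

(c) Let $\dot X=F_0(t,X)$ with $X(t_0)=Y_0$. By Corollaries 3.2 and 3.3 for $F_0$, this curve stays in $\overline{\mathcal M}$, and its unfoldings satisfy (6.3) with $\omega=0$ and $\Lambda=2L$. So (6.6) holds with $\psi=0$, $\vartheta=1/2$, and the same tensor $E_i=E=Z-X(t_1)$ for all $i$. Gronwall's inequality gives $\|E\|\le\frac{12}{11}h\varepsilon$. Together with $\sum_i\|D_iE\|^2\le\|E\|^2$, this proves (6.2). ∎

*Proof of Theorem 6.1.* Put $E=A(t_1)-Y_0-\Delta$, and take the left frame produced by the sweep. By Lemma 4.1, $D_iR_iA(t_1)=D_iR_iE$, and so $\rho\le\|E\|$. The same lemma gives
$$A(t_1)-Y_1=P_{d-1}E+(I-P_{d-1})A(t_1).$$
Now (6.1) follows from Lemma 6.2. ∎

## 7. Robust integrators for tensor differential equations

Assume (A), and let $h$ and $C$ be as in one of the cases of Theorem 6.1. Suppose that a one-step method has local error at most $h\eta$ and initial error $\delta$. Propagating the local errors with the exact flow gives
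$$\|Y_n-A(t_n)\|\le e^{L(t_n-t_0)}\delta+\frac{e^{L(t_n-t_0)}-1}{L}\,\eta.\tag{7.1}$$
It therefore suffices to bound the local error, and we again take $A(t_0)=Y_0$.

### 7.1. Arbitrary order at fixed rank

We combine the sweep with Picard iteration on collocation nodes, a device familiar from spectral deferred corrections [3]. Fix $p\ge1$ and let $\ell_k$ be the Lagrange polynomials for the nodes $c_k=k/p$, $1\le k\le p$. Put
$$a_{jk}=\int_0^{c_j}\ell_k(s)\,ds,\qquad\alpha=\max_j\sum_k|a_{jk}|.$$
Start from $Y_k^{(0)}=Y_0$. For $m=1,\dots,p$, let $Y_j^{(m)}$ be the result of a sweep from $Y_0$ with the increment
$$h\sum_{k=1}^pa_{jk}F\big(t_0+c_kh,\,Y_k^{(m-1)}\big).$$
Set $Y_1=Y_p^{(p)}$. The method evaluates $F$ only on $\overline{\mathcal M}$, and it never enlarges or truncates a basis.

**Corollary 7.1.** *Suppose that $6\alpha hL\le1$. Suppose also that, in every step, the exact solution starting from the current numerical value has first and $(p+1)$st derivatives bounded by $\beta$. Then (7.1) holds with*
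$$\eta=2C\varepsilon+\beta\big(6/p!+(3\alpha L)^p\big)h^p.$$

*Proof.* Let $e_m=\max_j\|Y_j^{(m)}-A(t_0+c_jh)\|$, so that $e_0\le\beta h$. The quadrature errors for $\dot A$ are at most $\beta h^{p+1}/p!$. Theorem 6.1, with the step sizes $c_jh$, gives
$$e_m\le Ch\varepsilon+3\alpha hL\,e_{m-1}+3\beta h^{p+1}/p!.$$
Iterating $p$ times and using $3\alpha hL\le1/2$, we obtain $e_p\le h\eta$. ∎

### 7.2. The original splitting method

In [10, §6.1], each substep is a differential equation with frozen frames. This amounts to replacing $\Delta$ in (4.1) by $\Delta_i^\pm=\int_{t_0}^{t_1}F(t,Y_i^\pm(t))\,dt$, where $Y_i^\pm(t)$ solves the corresponding substep.

**Corollary 7.2.** *If $\|F\|\le\beta$, then for all choices of the QR factors this method satisfies (7.1) with $\eta=C\varepsilon+12\,d^{5/2}L\beta h$.*

*Proof.* Put $Z=A(t_1)$ and $\Delta=Z-Y_0$. All intermediate values lie within $(2d-1)h\beta$ of $Y_0$. Hence $\|\Delta_i^\pm-\Delta\|\le\mu:=2dL\beta h^2$. The induction of Lemma 4.1, with these perturbations, gives
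$$\|Y_i^+-P_{i-1}R_iZ\|\le(2i-1)\mu,\qquad\|Y_i^--P_iY_0\|\le2i\mu.$$
Since $D_iY_i^+=0$, we have $\rho\le2d^{3/2}\mu$ in Lemma 6.2. Therefore
$$\|Y_1-Z\|\le2d\mu+Ch\varepsilon+4d^{3/2}\mu\le h\eta.\qquad∎$$

This is the first-order bound of [7]. In cases (b) and (c), its coefficient of $\varepsilon$ no longer depends on $d$.

## 8. Conclusion

The exactness property of the projector-splitting integrator is the error-free case of a sharp quasi-optimality estimate in which the number of modes does not appear. For differential equations, the effect of the normal component on a sweep is within a factor $2\gamma$ of the best possible once the step size is small enough, uniformly in the singular values.

One question is left open. The threshold in Theorem 6.1(b) is polynomial in $1/d$ for fixed ranks, but it is much smaller than practical step sizes. For $hL\le1/12$, we have obtained a constant independent of $d$ only under the additional hypothesis of case (c). We do not know whether (A) alone suffices in that range.

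## References

1. G. Ceruti, C. Lubich, H. Walach, *Time integration of tree tensor networks*, SIAM J. Numer. Anal. 59 (2021), 289–313.
2. R. G. Douglas, *On majorization, factorization, and range inclusion of operators on Hilbert space*, Proc. Amer. Math. Soc. 17 (1966), 413–415.
3. A. Dutt, L. Greengard, V. Rokhlin, *Spectral deferred correction methods for ordinary differential equations*, BIT 40 (2000), 241–266.
4. L. Grasedyck, *Hierarchical singular value decomposition of tensors*, SIAM J. Matrix Anal. Appl. 31 (2010), 2029–2054.
5. S. Holtz, T. Rohwedder, R. Schneider, *On manifolds of tensors of fixed TT-rank*, Numer. Math. 120 (2012), 701–731.
6. B. Huber, R. Schneider, S. Wolf, *A randomized tensor train singular value decomposition*, arXiv:1710.08513.
7. E. Kieri, C. Lubich, H. Walach, *Discretized dynamical low-rank approximation in the presence of small singular values*, SIAM J. Numer. Anal. 54 (2016), 1020–1038.
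8. E. Kieri, B. Vandereycken, *Projection methods for dynamical low-rank approximation of high-dimensional problems*, Comput. Methods Appl. Math. 19 (2019), 73–92.
9. J. Kusch, D. Sulz, *Robust second-order time integration of tree tensor networks*, arXiv:2610.11747.
10. C. Lubich, I. V. Oseledets, B. Vandereycken, *Time integration of tensor trains*, SIAM J. Numer. Anal. 53 (2015), 917–941; arXiv:1407.2042.
11. I. V. Oseledets, *Tensor-train decomposition*, SIAM J. Sci. Comput. 33 (2011), 2295–2317.
12. D. B. Szyld, *The many proofs of an identity on the norm of oblique projections*, Numer. Algorithms 42 (2006), 309–323.
13. S. Zhang, *A counterexample to robust second-order convergence of the Strang projector-splitting integrator*, arXiv:2608.12893.
14. S. Zhang, J. Hu, *Robust high-order projector-splitting integrators*, arXiv:2608.17157.
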